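\documentclass{amsart}

\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{case}{Case}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\UHP}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Extensions with a pointwise bound for the dilatation]{Extension of boundary homeomorphisms with a pointwise bound for the dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quasiconformal mapping, mapping of finite distortion, Beurling--Ahlfors extension, symmetric distortion function, dilatation}
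\subjclass[2020]{Primary 30C62; Secondary 30C65.}

\begin{abstract}
We prove that every increasing homeomorphism of the real line extends to a diffeomorphism of the upper half-plane whose quasiconformal dilatation at each point is at most a uniform constant times the symmetric distortion function at that same point. This bound is false for the Beurling--Ahlfors extension, for which Karafyllia and Ntalampekos proved a substitute involving an average of the symmetric distortion function. Our extension operator is nonlinear and is defined by a fixed point equation. The linear growth of the bound is optimal, and the value of the symmetric distortion function cannot be replaced by its minimum over a small hyperbolic disk. We also show that the best constants in the two-sided estimate of Karafyllia and Ntalampekos are $2\sqrt2-2$ and $8$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a pointwise form of the extension theorem of Beurling and Ahlfors, valid for all homeomorphisms of the real line or of the circle. If a boundary homeomorphism is not quasisymmetric, then each of its extensions has unbounded dilatation, and one needs to control where the dilatation is large. We construct an extension whose dilatation is large only at those locations and scales at which quasisymmetry fails.

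Let $h\colon\R\to\R$ be an increasing homeomorphism. Its \textit{symmetric distortion function} is defined at a point $z=x+iy=(x,y)$ of the upper half-plane $\UHP$ by
\[
\rho_h(x,y)=\max\left\{\frac{h(x+y)-h(x)}{h(x)-h(x-y)},\frac{h(x)-h(x-y)}{h(x+y)-h(x)}\right\},
\]
and $h$ is \textit{quasisymmetric} when $\rho_h$ is bounded. By an \textit{extension} of $h$ we mean a homeomorphism $H$ of $\overline{\UHP}$ that agrees with $h$ on $\R$ and is locally quasiconformal in $\UHP$. In particular, $H$ is a mapping of finite distortion. Its \textit{quasiconformal dilatation} is $K_H=\|DH\|^2/J_H$, where $\|DH\|$ is the operator norm of the differential and $J_H$ is the Jacobian.

Karafyllia and Ntalampekos \cite[Theorem 1.7]{KN} showed that integrability of a convex increasing function of $\rho_h$ with respect to spherical measure passes, up to constants, to the dilatation of an extension. This gives, for example, a criterion for the existence of David extensions. It turns out that neither convexity nor any property of the measure is needed.

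\begin{theorem}\label{theorem:line}
There is a uniform constant $C_0$ such that every increasing homeomorphism $h\colon\R\to\R$ has an extension $H$, of class $C^1$ in $\UHP$, with
\[
\int_{\UHP}\Phi(C_0^{-1}K_H)\,d\lambda\leq\int_{\UHP}\Phi(\rho_h)\,d\lambda
\]
for all increasing $\Phi\colon[0,\infty)\to[0,\infty)$ and all Borel measures $\lambda$ on $\UHP$.
\end{theorem}

For an orientation-preserving homeomorphism $h$ of the circle we write $h(e^{i\theta})=e^{i\widetilde h(\theta)}$, where $\widetilde h$ is an increasing homeomorphism of $\R$, and we set $\rho_h^c=\rho_{\widetilde h}$.

\begin{theorem}\label{theorem:circle}
Every orientation-preserving homeomorphism $h\colon S^1\to S^1$ extends to a homeomorphism $H$ of the closed unit disk $\overline{\D}$ that is locally quasiconformal in $\D$, is of class $C^1$ in $\D\setminus\{0\}$, and satisfies
\[
K_H(e^{-t+i\theta})\leq C_0\,\rho_h^c(\theta,t)\qquad\text{for all $\theta\in\R$ and $t>0$.}
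\]
\end{theorem}

Before stating the main theorem, from which both results follow, we review the earlier bounds. They concern the extension $F=F_h$ of Beurling and Ahlfors \cite{BA}, which is quasiconformal when $h$ is quasisymmetric. Lehtinen \cite{Lehtinen} proved that $K_F\leq2\sup\rho_h$. For unbounded $\rho_h$, estimates were given by J.~Chen, Z.~Chen, and He \cite{CCH} in terms of a majorant of $\rho_h$ that depends only on $y$, and by Zakeri \cite{Zakeri} in terms of a majorant that depends only on $x$. Up to constants, these are contained in the main theorem of Karafyllia and Ntalampekos \cite[Theorem 1.6]{KN}: for every $h$,
\begin{align}\label{bound:KN}
\tfrac14\rho_h\leq K_F\leq 50\max\{\rho_h,M_h\}\quad\text{in $\UHP$,}
\end{align}
where
\[
M_h(x,y)=\frac2y\int_{-y/4}^{y/4}\rho_h(x+t,y-|t|)\,dt.
\]
They single out the inequality $K_F\leq C\rho_h$, with no average, as the ideal bound for the extension problem, and they recall examples of Z.~Chen and He showing that it is false. For instance, if
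\[
h_\alpha(x)=\sgn(x)|x|^\alpha,\qquad\alpha>0,
\]
then on the imaginary axis $\rho_{h_\alpha}=1$, whereas $K_F=1+1/\alpha$; see \eqref{BA:formula}. Our main theorem says that another extension operator does satisfy the ideal bound, with no hypothesis on $h$.

\begin{theorem}\label{theorem:main}
There is a uniform constant $C_0$ with the following property. Every increasing homeomorphism $h\colon\R\to\R$ has an extension $H=H_h$ that is a $C^1$-diffeomorphism of $\UHP$ and satisfies
\begin{align}\label{bound:ideal}
K_H(x,y)\leq C_0\,\rho_h(x,y)\qquad\text{for all $x\in\R$ and $y>0$.}
\end{align}
Moreover,
\[
\|DH(x,y)\|\leq C_0\frac{h(x+y)-h(x-y)}{y},\qquad |H-F|\leq\frac12\im F,
\]
and $H_{\phi\circ h\circ\psi}=\phi\circ H_h\circ\psi$ for all increasing affine maps $\phi,\psi$ of $\R$, extended to $\UHP$ as similarities.
\end{theorem}

By the first inequality in \eqref{bound:KN} we have $K_H\leq4C_0K_F$. Thus the new extension is nowhere worse than $F$ by more than a constant factor, while $K_F/K_H$ can be arbitrarily large.

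One cannot expect a lower bound in terms of $\rho_h$ for arbitrary extensions: Koski and Onninen \cite{KO} proved that $p$-integrability of the symmetric distortion is not necessary for the existence of an extension with $p$-integrable dilatation. As an upper bound, however, \eqref{bound:ideal} is optimal in two respects.

\begin{theorem}\label{theorem:optimal}
Let $\Psi\colon[1,\infty)\to[1,\infty)$ be increasing.
\begin{enumerate}[\upshape(i)]
\item If every quasisymmetric $h$ has an extension with $K_H\leq\Psi(\rho_h)$ a.e., then $\limsup_{t\to\infty}\Psi(t)/t>1.06$.
\item For each $\delta\in(0,1)$ there is a quasisymmetric $h$ that has no extension with
\[
K_H(z)\leq\Psi\Big(\min_{|\zeta-z|\leq\delta\im z}\rho_h(\zeta)\Big)\qquad\text{for a.e.\ $z\in\UHP$.}
\]
\end{enumerate}
\end{theorem}

In particular, $C_0=1$ is impossible. We do not determine the best value of $C_0$. For the Beurling--Ahlfors extension itself, a refinement of the argument in \cite{KN} gives the sharp form of \eqref{bound:KN}.

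\begin{theorem}\label{theorem:BA}
For every increasing homeomorphism $h\colon\R\to\R$ we have
\[
(2\sqrt2-2)\rho_h\leq K_F\leq8\max\{\rho_h,M_h\}\quad\text{in $\UHP$.}
\]
Neither constant can be improved.
\end{theorem}

Finally, \eqref{bound:ideal} does not force $K_H$ to be close to $1$ at points where $\rho_h$ is close to $1$. When $\rho_h$ is not too large, this can be achieved by an explicit linear operator.

\begin{theorem}\label{theorem:small}
Suppose that $\varrho=\sup\rho_h<2$. Then
\begin{align}\label{def:cauchy}
G(z)=\frac1{\log2}\left(\int_x^{x+y}\frac{h(t)}{t-z}\,dt-\int_{x-y}^x\frac{h(t)}{t-z}\,dt\right)
\end{align}
defines a quasiconformal extension of $h$, and at every point of $\UHP$
\[
\frac{K_G-1}{K_G+1}\leq(1+\varrho)\frac{\rho_h-1}{\rho_h+1}.
\]
\end{theorem}

For the related linear problem of extending a function with bounded $\bar\partial$-derivative, see Reich and Chen \cite{RC}. We have not been able to combine Theorems \ref{theorem:main} and \ref{theorem:small}, and we leave the following question open.

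\begin{question}
Is there a uniform constant $C$ such that every increasing homeomorphism $h$ of $\R$ has an extension with $K_H-1\leq C(\rho_h-1)$ a.e.?
\end{question}

Theorem \ref{theorem:main} is proved in Section \ref{section:main} and the other theorems in Section \ref{section:consequences}.

\section{Proof of the main theorem}\label{section:main}

We fix an increasing homeomorphism $h\colon\R\to\R$. The notation $X\lesssim Y$ means that $X\leq CY$ for a uniform constant $C$, and $X\simeq Y$ means that $X\lesssim Y\lesssim X$.

\subsection{The Beurling--Ahlfors extension}\label{section:BA}

For $z=x+iy\in\UHP$ we write
\[
p=x-y,\quad r=x+y,\quad a=h(r)-h(x),\quad b=h(x)-h(p),\quad m=a+b.
\]
Then
\begin{align}\label{rho:m}
\frac{m}{\min\{a,b\}}\leq2\rho_h(z)\qquad\text{and}\qquad\frac{m^2}{ab}\leq4\rho_h(z).
\end{align}
We split the interval $[p,r]$ at a point $q\in(p,r)$ and consider the averages
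\[
V_0(z,q)=\frac1{q-p}\int_p^qh(t)\,dt\qquad\text{and}\qquad U_0(z,q)=\frac1{r-q}\int_q^rh(t)\,dt.
\]
For real $V,U$ we set
\[
\langle V,U\rangle=\frac{U+V}2+i\,\frac{U-V}2=\frac{1-i}2(V+iU).
\]
The Beurling--Ahlfors extension corresponds to splitting at the midpoint:
\[
F(z)=\langle V_0(z,x),U_0(z,x)\rangle.
\]
Together with $h$ it defines a homeomorphism of $\overline{\UHP}$, whether or not $h$ is quasisymmetric; see \cite[p.~135]{BA} or \cite[Section 2.1]{KN}.

\begin{lemma}\label{lemma:homeo}
Let $H\colon\UHP\to\UHP$ be a $C^1$ map with $J_H>0$ whose hyperbolic distance to $F$ is bounded. Then $H$ is a diffeomorphism of $\UHP$ and defines an extension of $h$.
\end{lemma}

\begin{proof}
Since $F\colon\UHP\to\UHP$ is proper, so is $H$. A proper local diffeomorphism of $\UHP$ is a covering map, hence a diffeomorphism. As $z$ tends to $\R\cup\{\infty\}$, the spherical distance between $H(z)$ and $F(z)$ tends to $0$. Thus $H$ extends to a continuous bijection of the compact space $\overline{\UHP}\cup\{\infty\}$ that agrees with $h$ on $\R$.
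\end{proof}

The four numbers
\[
a'=U_0-h(q),\quad a''=h(r)-U_0,\quad b'=h(q)-V_0,\quad b''=V_0-h(p)
\]
are positive and have sum $m$. Differentiation gives
\begin{align}\label{d:U0}
dU_0=\frac{a'\,dq+a''\,dr}{r-q}\qquad\text{and}\qquad dV_0=\frac{b'\,dq+b''\,dp}{q-p}.
\end{align}
If $|q-x|\leq y/2$, then $\partial_qU_0$ and $\partial_qV_0$ lie between $0$ and $2(U_0-V_0)/y$, and hence $|\partial_q\log(U_0-V_0)|\leq2/y$. Integrating from $x$ to $q$, we obtain
\begin{align}\label{stable}
a'+b'=U_0-V_0\simeq\im F(z)\quad\text{and}\quad|\partial_q\langle V_0,U_0\rangle|\lesssim\frac{\im F(z)}y
\end{align}
whenever $|q-x|\leq y/2$.

\subsection{A nonlinear extension operator}\label{section:operator}

We first describe the idea. The ratio $K_F/\rho_h$ is large when almost all of the growth of $h$ on $[p,r]$ takes place near $x$. In that situation $F$ moves much faster horizontally than vertically. To slow down the horizontal motion, we let the splitting point $q$ linger near the place of growth while $x$ passes by. The lingering has to stop before another place of comparable growth enters $[p,r]$, so we must look outside this interval. On the other hand, $\rho_h(z)$ gives no control of $h$ there. We therefore truncate $h$ at the scale of the image point $w=H(z)$, which leads to a fixed point equation for $w$. The use of an implicit equation and of harmonic measure is in the spirit of Douady and Earle \cite{DE}.

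\medskip\noindent
\textit{Step 1: Truncation.}
For $w=u+iv\in\UHP$ we define
\[
g_w(t)=v\arctan\frac{h(t)-u}v\qquad\text{and}\qquad d\nu_w(t)=dg_w(t)=\frac{v^2}{|h(t)-w|^2}\,dh(t).
\]
The measure $\nu_w$ has total mass $\pi v$, full support, and no atoms. We have
\begin{align}\label{harnack}
|g_w|\leq2v,\qquad|\nabla_wg_w|\leq2,\qquad\left|\nabla_w\log\frac{v^2}{|h(t)-w|^2}\right|\leq\frac4v.
\end{align}
For $q\in\R$ and $y>0$ we set
\[
U_1(q,y,w)=\int_0^\infty\frac{g_w(q+sy)}{(1+s)^2}\,ds,\qquad V_1(q,y,w)=\int_0^\infty\frac{g_w(q-sy)}{(1+s)^2}\,ds.
\]
In integrals with respect to $d\nu_w(t)$ we use the abbreviation $s=|t-q|/y$. By Fubini's theorem,
\[
U_1=\frac{\pi v}2-\int_q^\infty\frac s{1+s}\,d\nu_w,\qquad V_1=-\frac{\pi v}2+\int_{-\infty}^q\frac s{1+s}\,d\nu_w.
\]
We also need the positive quantities
\begin{align*}
A&=\int_q^\infty\frac{s\,d\nu_w}{(1+s)^2},&a_1&=\int_q^\infty\frac{d\nu_w}{(1+s)^2},\\
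B&=\int_{-\infty}^q\frac{s\,d\nu_w}{(1+s)^2},&b_1&=\int_{-\infty}^q\frac{d\nu_w}{(1+s)^2},
\end{align*}
each of which is at most $\pi v$. The kernels in $U_1,V_1,A,B$, extended by zero to the other side of $q$, are bounded and are locally Lipschitz in $(q,y)$, uniformly in $t$. They are smooth except where $q=t$. Since $\nu_w$ has no atoms, dominated convergence and \eqref{harnack} show that $U_1,V_1,A,B$ are $C^1$ functions of $(q,y,w)$ and may be differentiated under the integral sign. For fixed $w$ we find
\begin{align}\label{d:U1}
y\,dU_1=a_1\,dq+A\,dy\qquad\text{and}\qquad y\,dV_1=b_1\,dq-B\,dy.
\end{align}

\medskip\noindent
\textit{Step 2: The splitting point.}
The function $k(s)=s/(1+s)^2$ satisfies
\[
k'(s)=\frac1{(1+s)^2}-\frac{2k(s)}{1+s}\qquad\text{and}\qquad|sk'(s)|\leq k(s)
\]
for $s\geq0$. Together with \eqref{harnack}, this gives
\begin{align*}
a_1-2A&\leq-y\,\partial_qA\leq a_1,&|y\,\partial_yA|&\leq A,&|\nabla_wA|&\leq4A/v,\\
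b_1-2B&\leq y\,\partial_qB\leq b_1,&|y\,\partial_yB|&\leq B,&|\nabla_wB|&\leq4B/v.
\end{align*}
We define
\[
\tau(q,y,w)=\frac{B-A}{A+B}\in(-1,1)\qquad\text{and}\qquad\Lambda=\frac{a_1B+b_1A}{(A+B)^2}.
\]
Since $d\tau=2(A\,dB-B\,dA)/(A+B)^2$ and $4AB\leq(A+B)^2$, we have
\begin{align}\label{d:tau}
2\Lambda-2\leq y\,\partial_q\tau\leq2\Lambda,\qquad|y\,\partial_y\tau|\leq1,\qquad|\nabla_w\tau|\leq4/v.
\end{align}
Let $\eps\in(0,1/4]$ be a constant, to be chosen in the next step, and consider the equation
\begin{align}\label{def:q}
x=q+\eps y\,\tau(q,y,w).
\end{align}
By \eqref{d:tau}, the $q$-derivative of the right-hand side is at least $1/2$ on $\R$. Hence \eqref{def:q} has a unique solution $q=q(z,w)$. This solution is of class $C^1$, and
\begin{align}\label{bound:q}
|q-x|<\eps y,\qquad|\nabla_wq|\leq8\eps y/v.
\end{align}

\medskip\noindent
\textit{Step 3: The fixed point.}
With $q=q(z,w)$, we put
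\[
V=V_0(z,q)+\eps V_1(q,y,w),\qquad U=U_0(z,q)+\eps U_1(q,y,w),
\]
and $T(z,w)=\langle V,U\rangle$. The map $T$ is of class $C^1$ on $\UHP\times\UHP$. Consider the disk
\[
\Delta_z=\{w:|w-F(z)|\leq\tfrac12\im F(z)\},
\]
on which $v\simeq\im F(z)$. By \eqref{stable}, \eqref{harnack}, \eqref{d:U1}, and \eqref{bound:q}, for $w\in\Delta_z$ we have
\begin{align*}
|T(z,w)-F(z)|&\lesssim\frac vy|q-x|+\eps v\lesssim\eps\im F(z),\\
\|D_wT(z,w)\|&\lesssim\frac vy|\nabla_wq|+\eps\lesssim\eps,
\end{align*}
with constants independent of $\eps$. We fix a uniform $\eps$ so small that
\[
|T(z,w)-F(z)|\leq\tfrac14\im F(z)\quad\text{and}\quad\|D_wT(z,w)\|\leq\tfrac14\qquad\text{for $w\in\Delta_z$.}
\]
From now on, implicit constants may depend on this number $\eps$.

The map $T(z,\cdot)$ is a contraction of $\Delta_z$ into its interior. We define $H(z)$ to be its unique fixed point in $\Delta_z$. By the implicit function theorem and uniqueness, $H$ is of class $C^1$, and
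\begin{align}\label{frozen}
DH(z)=(I-D_wT)^{-1}D_zT,
\end{align}
where the right-hand side is evaluated at $(z,H(z))$.

\subsection{Proof of Theorem \ref{theorem:main}}

By construction $|H-F|\leq\frac12\im F$. Each step of the construction commutes with increasing affine changes of variable in the domain and in the target, which gives the last assertion of the theorem. In view of Lemma \ref{lemma:homeo}, it remains to show that $J_H>0$ and to estimate $\|DH\|$ and $K_H$.

We fix $z\in\UHP$ and evaluate all quantities at $w=H(z)=u+iv$ and $q=q(z,w)$. Note that $r-q$ and $q-p$ lie between $3y/4$ and $5y/4$.

\medskip\noindent
\textit{Step 1:} We claim that
\begin{gather}
a'+b'\simeq a_1+b_1\simeq v\lesssim m,\label{size:v}\\
a\lesssim a''+v,\qquad b\lesssim b''+v,\label{size:ab}\\
A\gtrsim\min\{a'',v\},\qquad B\gtrsim\min\{b'',v\}.\label{size:AB}
\end{gather}

By \eqref{stable}, we have $v\simeq a'+b'\leq m$ and $|\langle V_0,U_0\rangle-w|\lesssim v$. Also, $h(x)$ lies between $V_0(z,x)$ and $U_0(z,x)$, so $|h(x)-\re F(z)|\leq\im F(z)$. Therefore
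\[
|U_0-u|+|V_0-u|+|h(x)-u|\lesssim v.
\]
Since $a=a''+U_0-h(x)$ and $b=b''+h(x)-V_0$, we obtain \eqref{size:ab}. It also follows that
\begin{align}\label{density}
d\nu_w\simeq dh\quad\text{and}\quad s\leq2\qquad\text{on}\quad[p,r]\cap h^{-1}([V_0-v,U_0+v]).
\end{align}
This set contains $h^{-1}([V_0,U_0])$. Hence $a_1+b_1\gtrsim U_0-V_0\simeq v$, which completes the proof of \eqref{size:v}.

Next, let $\ell=\min\{a'',v\}$ and $t_*=h^{-1}(U_0+\ell)\in(q,r]$. We may apply \eqref{density} on $[q,t_*]$. Integrating by parts and using that $h$ is increasing, we get
\begin{align*}
yA\gtrsim\int_q^{t_*}(t-q)\,dh(t)&=\int_q^{t_*}(h(t_*)-h(t))\,dt\\
&\geq\int_q^r(h(t_*)-h(t))\,dt=(r-q)\ell.
\end{align*}
This is the first inequality in \eqref{size:AB}. The second is proved in the same way on the left of $q$.

\medskip\noindent
\textit{Step 2:} We compute $D_zT$. In this step $w$ is held fixed. Set
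\[
\sigma=\frac1{1+\eps y\,\partial_q\tau},\qquad\kappa=\eps(\tau+y\,\partial_y\tau),\qquad\omega=dx-\kappa\,dy.
\]
By \eqref{d:tau},
\begin{align}\label{sigma}
\sigma\simeq\frac1{1+\Lambda}\qquad\text{and}\qquad|\kappa|\leq\frac12.
\end{align}
From \eqref{def:q} and the definitions of $p$ and $r$ we have
\[
dq=\sigma\omega,\qquad dr=\omega+(1+\kappa)\,dy,\qquad dp=\omega-(1-\kappa)\,dy.
\]
Substituting in \eqref{d:U0} and \eqref{d:U1}, we obtain
\[
y\,dU=P_1\,\omega+P_2\,dy\qquad\text{and}\qquad y\,dV=Q_1\,\omega-Q_2\,dy,
\]
where
\begin{align*}
P_1&=\frac{y(\sigma a'+a'')}{r-q}+\eps\sigma a_1\simeq\sigma(a'+a_1)+a'',\\
Q_1&=\frac{y(\sigma b'+b'')}{q-p}+\eps\sigma b_1\simeq\sigma(b'+b_1)+b'',\\
P_2&=\frac{y(1+\kappa)a''}{r-q}+\eps A\simeq a''+A,\\
Q_2&=\frac{y(1-\kappa)b''}{q-p}+\eps B\simeq b''+B.
\end{align*}
Since $\omega\wedge dy=dx\wedge dy$, we have $2y^2\det D_zT=J$, where $J=P_1Q_2+P_2Q_1$. By \eqref{size:v},
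\begin{align}\label{bound:J}
J\gtrsim\sigma v\min\{A,B\}+a''b''+a''B+b''A>0,
\end{align}
and $y\|D_zT\|\lesssim N$, where
\begin{align}\label{bound:N}
N=\sigma v+A+B+a''+b''\lesssim m.
\end{align}
Because $\|D_wT\|\leq1/4$, the first factor in \eqref{frozen} has norm at most $4/3$ and determinant at least $16/25$. We conclude that
\[
J_H(z)>0,\qquad\|DH(z)\|\lesssim\frac my,\qquad\text{and}\qquad K_H(z)\lesssim\frac{N^2}J.
\]

\medskip\noindent
\textit{Step 3:} We show that $N^2/J\lesssim\rho_h(z)$.

\begin{case}
Suppose that $|\tau|\leq1/2$.
\end{case}

\noindent
Then $A\simeq B$. By \eqref{size:v} we have $\Lambda\simeq v/A\gtrsim1$, so \eqref{sigma} gives $\sigma v\simeq A$. This balance between the horizontal and vertical speeds is the purpose of equation \eqref{def:q}. Now \eqref{bound:J} and \eqref{bound:N} become
\[
J\gtrsim(A+a'')(A+b'')\qquad\text{and}\qquad N\simeq(A+a'')+(A+b'').
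\]
By symmetry we may assume that $a''\geq b''$, and then
\[
\frac{N^2}J\lesssim\frac{A+a''}{A+b''}.
\]
If $a''\leq v$, then $a''\lesssim A$ by \eqref{size:AB}, and so $N^2/J\lesssim1\leq\rho_h(z)$. If $a''>v$, then $A\gtrsim v$ by \eqref{size:AB}, and $A+b''\gtrsim b$ by \eqref{size:ab}. Thus $N^2/J\lesssim m/b\lesssim\rho_h(z)$ by \eqref{rho:m}.

\begin{case}\label{case:right}
Suppose that $\tau>1/2$.
\end{case}

\noindent
Then $B>A$, and $x-q>\eps y/2$ by \eqref{def:q}. Since $h(r)-h(t)\geq a$ for $t\in[q,x]$, we have
\[
a''=\frac1{r-q}\int_q^r(h(r)-h(t))\,dt\geq\frac{x-q}{r-q}\,a\gtrsim a.
\]
If $a''\leq v$, then $a''\lesssim A<B$ by \eqref{size:AB}. Hence $N\simeq\sigma v+B+b''$, and \eqref{bound:J} gives $J\gtrsim a''N$. Therefore
\[
\frac{N^2}J\lesssim\frac N{a''}\lesssim\frac ma\lesssim\rho_h(z).
\]
If $a''>v$, then $B>A\gtrsim v$. By \eqref{bound:J} and \eqref{size:ab} we have $J\gtrsim a''(b''+v)\gtrsim ab$, and so
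\[
\frac{N^2}J\lesssim\frac{m^2}{ab}\lesssim\rho_h(z).
\]

\begin{case}
Suppose that $\tau<-1/2$.
\end{case}

\noindent
Now $A>B$ and $q-x>\eps y/2$, so $b''\geq b(q-x)/(q-p)\gtrsim b$. The argument of Case \ref{case:right} applies with $(a,a'',A)$ and $(b,b'',B)$ interchanged. This proves \eqref{bound:ideal} and the theorem.\qed

\section{Consequences of the main theorem and sharpness}\label{section:consequences}

\subsection{Integrability conditions and the circle}

\begin{proof}[Proof of Theorem \ref{theorem:line}]
By \eqref{bound:ideal}, we have $\Phi(C_0^{-1}K_H)\leq\Phi(\rho_h)$ at every point of $\UHP$, and we integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:circle}]
The lift $\widetilde h$ commutes with translation by $2\pi$. By the last assertion of Theorem \ref{theorem:main}, so does its extension. Hence this extension descends under $z\mapsto e^{iz}$ to a homeomorphism $H$ of $\overline{\D}\setminus\{0\}$, and setting $H(0)=0$ gives a homeomorphism of $\overline{\D}$. The covering map is locally conformal, so \eqref{bound:ideal} yields the stated bound.

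If $2\pi n\leq t<2\pi(n+1)$ for an integer $n\geq1$, then the increment of $\widetilde h$ on an interval of length $t$ lies in $[2\pi n,2\pi(n+1)]$, so $\rho_h^c(\theta,t)\leq2$. Thus $K_H$ is bounded near $0$. Since points are removable for quasiconformal maps, $H$ is locally quasiconformal in $\D$.
\end{proof}

\subsection{Optimality of the pointwise bound}

\begin{proof}[Proof of Theorem \ref{theorem:optimal}]
We apply the classical length--area method to the quasisymmetric maps $h_\alpha$. Suppose that $H$ is an extension of $h_\alpha$ with $K_H(Re^{i\theta})\leq k(\theta)$ a.e., where $k\geq1$ is bounded and measurable. We claim that
\begin{align}\label{length_area}
\int_0^\pi\frac{d\theta}{k(\theta)}\leq\frac\pi\alpha\leq\int_0^\pi k(\theta)\,d\theta.
\end{align}
The reflection of $H$ is a quasiconformal map of the plane fixing $0$, so $|H(z)|/|z|^\alpha$ is bounded above and below. Hence $f=\log\circ H\circ\exp$ is a quasiconformal self-map of the strip $\R\times(0,\pi)$ with $\re f(s+i\theta)=\alpha s+O(1)$. The image of $S=(0,L)\times(0,\pi)$ has area $\pi\alpha L+O(1)$. The images of the vertical segments of $S$ have length at least $\pi$, and those of the horizontal segments have length at least $\alpha L-O(1)$. Since $\|Df\|^2\leq kJ_f$, the Cauchy--Schwarz inequality gives, for large $L$,
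\begin{gather*}
(\pi L)^2\leq\left(\int_S\|Df\|\right)^2\leq(\pi\alpha L+O(1))\,L\int_0^\pi k,\\
\left((\alpha L-O(1))\int_0^\pi\frac1k\right)^2\leq\left(\int_S\frac{\|Df\|}k\right)^2\leq(\pi\alpha L+O(1))\,L\int_0^\pi\frac1k.
\end{gather*}
Letting $L\to\infty$, we obtain \eqref{length_area}.

For (i), let $c>\limsup_{t\to\infty}\Psi(t)/t$, so that $\Psi(t)\leq ct+c'$ for some $c'$. The function $\rho_{h_\alpha}$ depends only on the argument of $z$ and is even in $x$. We evaluate it at $(t,1)$ for $\alpha<1$. If $0<t<1$, then
\[
2^\alpha-1\leq a=(1+t)^\alpha-t^\alpha\leq1\leq b=t^\alpha+(1-t)^\alpha\leq2,
\]
and $\alpha\rho_{h_\alpha}(t,1)\to2/\log(1+1/t)$ as $\alpha\to0$. If $t>1$, then concavity gives $(2^\alpha-1)t^{\alpha-1}\leq a\leq b\leq t^{\alpha-1}$, and $b/a$ has a finite limit as $\alpha\to0$. In both cases $\alpha\rho_{h_\alpha}\leq2/\log2$. We apply the second inequality in \eqref{length_area} with $k(\theta)=c\rho_{h_\alpha}(e^{i\theta})+c'$, multiply by $\alpha$, and let $\alpha\to0$. Dominated convergence gives
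\[
\pi\leq4c\int_0^1\frac{dt}{(1+t^2)\log(1+1/t)}\leq4c\int_0^1\frac{t+1/2}{1+t^2}\,dt=c\left(2\log2+\frac\pi2\right).
\]
Thus $c>1.062$, which proves (i).

For (ii), note that $\rho_{h_\alpha}=1$ on the imaginary axis. An extension of $h_\alpha$ with the stated bound would be quasiconformal and would satisfy $K_H\leq\Psi(1)$ in the sector $|x|\leq\delta y$. The first inequality in \eqref{length_area} would give $2\arctan\delta\leq\pi\Psi(1)/\alpha$, which is false for large $\alpha$.
\end{proof}

\subsection{Best constants for the Beurling--Ahlfors extension}

\begin{proof}[Proof of Theorem \ref{theorem:BA}]
Using affine changes of variable and, if necessary, replacing $h(t)$ by $-h(-t)$, we may assume that $z=i$, $h(0)=0$, $h(1)=1$, and $h(-1)=-\beta$, where $\beta=\rho_h(i)\geq1$. As in \cite{BA}, we set
\[
\xi=\int_0^1(1-h(t))\,dt\qquad\text{and}\qquad\eta=\frac1\beta\int_{-1}^0(\beta+h(t))\,dt.
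\]
Both numbers lie in $(0,1)$. By \eqref{d:U0}, the gradients of $U_0(z,x)$ and $V_0(z,x)$ at $i$ are $(1,\xi)$ and $\beta(1,-\eta)$. Hence $K=K_F(i)$ satisfies
\begin{align}\label{BA:formula}
\frac{\beta(1+\eta^2)}{\xi+\eta}\leq K\leq K+\frac1K=\frac E{\xi+\eta},\qquad E=\beta(1+\eta^2)+\frac{1+\xi^2}\beta.
\end{align}

\medskip\noindent
\textit{Step 1: The lower bound.}
The minimum of $(1+\eta^2)/(1+\eta)$ on $(0,1)$ is $2\sqrt2-2$, attained at $\eta=\sqrt2-1$. This proves the lower bound. The parameters $\beta\geq1$ and $\xi,\eta\in(0,1)$ can be prescribed independently. Taking $\eta=\sqrt2-1$, $\xi\to1$, and $\beta\to\infty$ in \eqref{BA:formula} shows that the constant is sharp.

\medskip\noindent
\textit{Step 2: The upper bound.}
Let $M_\pm=4\int_0^{1/4}\rho_h(\pm t,1-t)\,dt\geq1$, so that $M=M_h(i)=(M_++M_-)/2$. Following \cite[Section 2.2]{KN}, for $0\leq t\leq1/4$ we estimate
\[
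1+\rho_h(t,1-t)\geq\frac{1-h(2t-1)}{1-h(t)}\geq\frac{1-h(-1/2)}{1-h(t)}.
\]
We solve for $1-h(t)$, integrate, and use Jensen's inequality to obtain $4(1+M_+)\xi\geq1-h(-1/2)$. By monotonicity, $2\beta\eta\geq\beta+h(-1/2)$. This gives the first of the inequalities
\begin{align}\label{BA:lines}
4(1+M_+)\xi\geq1+\beta-2\beta\eta,\qquad4(1+M_-)\beta\eta\geq1+\beta-2\xi.
\end{align}
The second follows in the same way from
\[
1+\rho_h(-t,1-t)\geq\frac{\beta+h(1/2)}{\beta+h(-t)}\qquad\text{and}\qquad2\xi\geq1-h(1/2).
\]

We may assume that $K>8\beta$. Since $E\leq\beta(2+\xi+\eta)$, this forces $\xi+\eta<2/7$. By \eqref{BA:lines},
\[
E\leq1+\beta+\beta\eta+\xi^2\leq4(1+M_+)\xi+3\beta\eta+\xi^2.
\]
If $M_-\geq5/4$, then $\xi^2\leq4(M_--1)\xi$. If $M_-<5/4$, then the second inequality in \eqref{BA:lines} gives $\beta\eta>1/9>\xi^2$. In both cases $E\leq8M\xi+4\beta\eta$. By \eqref{BA:formula} we get $K\leq\max\{8M,4\beta\}$, which proves the upper bound.

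\medskip\noindent
\textit{Step 3: Sharpness of the constant $8$.}
For $\beta>1$, consider the non-decreasing step function
\[
h_*(t)=
\begin{cases}
-\beta,&-1\leq t<-1/4,\\
\sqrt\beta-\beta,&-1/4\leq t<0,\\
0,&t=0,\\
1/2,&0<t\leq1/4,\\
1,&1/4<t\leq1.
\end{cases}
\]
Choose increasing homeomorphisms $h_n$ of $\R$ that agree with $h_*$ at $0,\pm1/4,\pm1$ and converge to $h_*$ pointwise on $[-1,1]$. The prescribed values make $\rho_{h_n}(\pm t,1-t)$ bounded, uniformly in $n$ and $t\in[0,1/4]$. By dominated convergence, the quantities associated with $h_n$ satisfy
\[
\xi\to\frac18,\qquad\eta\to\frac1{4\sqrt\beta},\qquad M_+\to2\beta+1,\qquad M_-\to\frac{1+\beta-\sqrt\beta}{\sqrt\beta}.
\]
Letting first $n\to\infty$ and then $\beta\to\infty$, we obtain $M/\beta\to1$ and, by \eqref{BA:formula}, $K/\beta\to8$.
\end{proof}

\subsection{Small symmetric distortion}

\begin{proof}[Proof of Theorem \ref{theorem:small}]
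Since $h$ is continuous, \eqref{def:cauchy} defines a $C^1$ map. With $c=1/\log2$ we have
\[
G(z)=c\int_{-1}^1\frac{\sgn s}{s-i}\,h(x+sy)\,ds\qquad\text{and}\qquad c\int_{-1}^1\frac{\sgn s}{s-i}\,ds=1.
\]
It follows that
\begin{align*}
\im G(z)&=c\int_0^1\frac{h(x+sy)-h(x-sy)}{1+s^2}\,ds\simeq\im F(z),\\
|\re G(z)-h(x)|&\leq c\int_0^1\frac{s\,|h(x+sy)+h(x-sy)-2h(x)|}{1+s^2}\,ds\leq\im G(z).
\end{align*}
As $|\re F(z)-h(x)|\leq\im F(z)$, the hyperbolic distance between $G$ and $F$ is bounded.

Let $\mu$ be the Stieltjes measure of $s\mapsto h(x+sy)$. Then
\[
G_x=\frac cy\int_{-1}^1\frac{\sgn s}{s-i}\,d\mu(s)\qquad\text{and}\qquad G_y=\frac cy\int_{-1}^1\frac{|s|}{s-i}\,d\mu(s).
\]
These identities are clear for smooth $h$ and follow in general by mollification. Since $1+is=i(s-i)$, we obtain
\[
G_{\bar z}=\frac{ic}{2y}\int_{-1}^1\sgn s\,d\mu(s)=\frac{ic}{2y}(a-b),
\]
while
\[
\re G_z=\frac c{2y}\int_{-1}^1\frac{2|s|}{1+s^2}\,d\mu(s)\geq\frac c{2y}\int_{-1}^1|s|\,d\mu(s).
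\]
A lemma of Beurling and Ahlfors (see \cite[Chapter IV]{Ahlfors}) states that if $f$ is an increasing homeomorphism of $\R$ with $\rho_f\leq\varrho$, $f(0)=0$, and $f(1)=1$, then $\int_0^1f\leq\varrho/(1+\varrho)$. Equivalently, $\int_0^1s\,df(s)\geq1/(1+\varrho)$. We apply this to $(h(x+sy)-h(x))/a$ and to $(h(x)-h(x-sy))/b$ and find that $\int_{-1}^1|s|\,d\mu\geq(a+b)/(1+\varrho)$. Therefore
\[
\frac{|G_{\bar z}|}{|G_z|}\leq(1+\varrho)\frac{|a-b|}{a+b}=(1+\varrho)\frac{\rho_h(z)-1}{\rho_h(z)+1}\leq\varrho-1<1.
\]
In particular $J_G>0$, and the left-hand side equals $(K_G-1)/(K_G+1)$. Lemma \ref{lemma:homeo} shows that $G$ is an extension of $h$, and the last bound shows that it is quasiconformal.
\end{proof}

\end{document}
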